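\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of acylindrical accessibility]
{A short proof of acylindrical accessibility for groups acting on $\mathbb R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E08, 20F65}


\begin{abstract}
We give a short and self-contained proof of the acylindrical
accessibility theorem of I.~Kapovich and R.~Weidmann: if a non-cyclic
freely indecomposable group with $k$ generators acts minimally and
$D$-acylindrically on an $\mathbb R$-tree, then the tree is covered by
the translates of a finite subtree of measure at most
$2D(k-1)+\varepsilon$. The subtree, and a short generating tuple in any
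prescribed Nielsen class, are read off from a single graph of almost
minimal length.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\ge 0$. A group $G$ of isometries of an $\mathbb R$-tree $X$, or
more generally an isometric action of $G$ on $X$, is called
\emph{$D$-acylindrical} if no nontrivial element of $G$ fixes two
points at distance greater than $D$. Acylindrical accessibility is the
principle that the size of such an action is bounded in terms of $D$
and $G$.

For simplicial trees the principle is due to Sela~\cite{Se}, who
bounded the number of orbits of edges in a minimal $D$-acylindrical
action of a finitely generated freely indecomposable group.
Delzant~\cite{De} gave an explicit bound for finitely presented groups.
Weidmann~\cite{W} obtained the bound $2D(k-1)$ for groups with $k$
generators, and Hill~\cite{H} later found the optimal constant for
simplicial trees with nontrivial edge stabilizers. Kapovich and
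Weidmann~\cite{KW05} extended Weidmann's bound to $\mathbb R$-trees.
Their theorem, which is the subject of this note, also keeps track of
generating tuples.

\begin{defn}[Nielsen equivalence]
Two $k$-tuples of elements of a group are \emph{Nielsen-equivalent} if
one can pass from the first to the second in finitely many steps, each
of which inverts an entry, exchanges two entries, or multiplies an
entry on the right by another entry.
\end{defn}

\begin{thm}[Kapovich--Weidmann]\label{main}
Let $G\ne 1$ be a finitely generated group which is freely
indecomposable and not infinite cyclic. Suppose that $G$ acts
isometrically and $D$-acylindrically on an $\mathbb R$-tree $(X,d)$,
with no global fixed point and no proper invariant subtree. Let $Y$ be
a generating $k$-tuple of $G$ and let $\varepsilon>0$. Then there are a
$k$-tuple $S$ Nielsen-equivalent to $Y$ and a finite subtree
$T_\varepsilon\subseteq X$ such that:
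\begin{enumerate}
\item $GT_\varepsilon=X$, and $T_\varepsilon$ has measure at most
$2D(k-1)+\varepsilon$;
\item some point $x\in T_\varepsilon$ satisfies
$d(x,sx)\le 2D(k-1)+\varepsilon$ for all $s\in S$.
\end{enumerate}
\end{thm}

Here a finite subtree is a connected union of finitely many segments,
and its \emph{measure} is its total length.

The proof in \cite{KW05}, the only one we know of for
$\mathbb R$-trees, applies Theorem~2.4 of \cite{KW04} repeatedly. That
theorem is a free product criterion for groups acting on
$\delta$-hyperbolic spaces. Its long proof builds in turn on
\cite{KW03}, and the case of trees is extracted by letting $\delta$
tend to zero. The proof below uses none of this, nor any folding
sequence or Rips theory. We represent the Nielsen class of $Y$ by one
graph whose length is within $\eta$ of the infimum. Moving the end of
an edge shows that, at distance more than $\eta$ from the vertices,
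cancellation can occur in only one way (Lemma~\ref{tool}). We then take
a maximal subgraph obeying the desired bound. Acylindricity excludes
the one remaining kind of cancellation outside this subgraph, so the
edges outside it define a free splitting of $G$.

Several of the ideas have earlier sources. Graphs of minimal size were
used to study subgroups by Arzhantseva and Ol'shanskii~\cite{AO}, and
carrier graphs of minimal length in hyperbolic $3$-manifolds were
introduced by White~\cite{Wh}; see \cite{WW} for a recent development.
The closest precedent for our argument is Souto's
\cite[Proposition~3.3]{So}, where a carrier graph is shortened by
replacing a segment equivariantly and short subgraphs are then enlarged
step by step. Related devices are the chains of bounded length of
\cite[Proposition~4.2]{Bi} and the minimal connectors of \cite{KW04}.
Charging $2D$ for each generator after the first is the count made in
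\cite{W,KW05}. What we add is the exact cancellation lemma for an
almost minimal graph in a tree, and the choice of subgraph in
Lemma~\ref{light}. Together they give the constant $2D(k-1)$ without
any further change of the graph.

Apart from covering space theory for graphs and the elementary geometry
of trees, we use three classical facts.
\begin{enumerate}
\item[(F1)] Any two ordered bases of a free group of finite rank are
Nielsen-equivalent \cite[Chapter~I]{LS}.
\item[(F2)] A group acting on a simplicial tree without inversions and
with trivial edge stabilizers is a free product of a free group and of
vertex stabilizers \cite[\S I.5]{Ser}. If it is freely indecomposable
and not infinite cyclic, it therefore fixes a vertex.
\item[(F3)] If an isometry $g$ of an $\mathbb R$-tree has a fixed
point, then it fixes the midpoint of $[y,gy]$ for every point $y$
\cite[\S1]{CM}.
\end{enumerate}

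\section{The main technical tool}\label{sec:tool}

In this section $F$ is a free group of rank $k\ge 2$ which acts by
isometries, not necessarily faithfully, on an $\mathbb R$-tree $(X,d)$.

\begin{defn}[Carrier]
A \emph{carrier} consists of a simplicial tree $T$, a free simplicial
action of $F$ on $T$ with finite quotient graph $\Gamma=T/F$, and an
equivariant map $f\colon T\to X$ which sends each edge linearly onto a
segment, possibly a point. We measure lengths $\ell$ in $T$ and in
$\Gamma$ by pulling back the metric of $X$ along each edge. Thus an
edge $[a,b]$ has length $d(f(a),f(b))$, and the \emph{length} of the
carrier is the sum $\ell(\Gamma)$ of the lengths of the edges of
$\Gamma$.
\end{defn}

The map $f$ is determined by its values on the vertices, and an orbit
map on a Cayley tree of $F$ gives an example. Subdividing an edge of
$\Gamma$ does not change the length. The length does not increase if we
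delete a vertex of valence one together with its edge, or merge the two
edges at a vertex of valence two and straighten $f$. When neither
operation is possible, $\Gamma$ has at most $3k-3$ edges, because
$\chi(\Gamma)=1-k$.

Given $\eta>0$, we can therefore fix a carrier $(T,f)$ such that
$\Gamma$ has at most $3k-3$ edges and
\begin{equation}\label{min}
\text{every carrier has length at least }\ell(\Gamma)-\eta .
\end{equation}

\begin{defn}[Inner points and weight]
A point $p$ of an edge $[a,b]$ of $T$ is \emph{inner} if
$d(f(p),f(a))>\eta$ and $d(f(p),f(b))>\eta$. The images of inner points
in $\Gamma$ are also called inner. The \emph{weight} $w(Z)$ of a finite
union of arcs $Z$, in $T$ or in $\Gamma$, is the total length of the
set of inner points of $Z$.
\end{defn}

The length of an edge exceeds its weight by at most $2\eta$. Hence
every subgraph $\Delta\subseteq\Gamma$ satisfies
\begin{equation}\label{error}
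\ell(\Delta)\le w(\Delta)+6k\eta .
\end{equation}

Our main tool says that an arc leaving an inner point $p$ cannot return
to $f(p)$ before it meets the orbit of $p$. If it returns at that
moment, then it arrives along a translate of the segment by which it
left.

\begin{lem}\label{tool}
Let $p\in T$ be inner and let $q\ne p$ be a point of $T$ with
$f(q)=f(p)$. Suppose that the open arc $(p,q)$ is disjoint from the
orbit $Fp$. Let $a$ be that endpoint of the edge containing $p$ towards
which $[p,q]$ sets out. Then $q=gp$ for some $g\in F$, and $[p,q]$ is
the concatenation of $[p,a]$, $[a,ga]$ and $[ga,gp]$.
\end{lem}

\begin{proof}
Subdivide $T$ at $Fp$, so that $[a,p]$ becomes an edge. Remove all
translates of the open edge $(a,p)$, and let $A$ be the component of
the remaining forest that contains $a$. Then $f(A)$ is a subtree of
$X$. For $z\in T$ put $\rho(z)=d(f(z),f(A))$.

We first show that $\rho(p)>0$. Take $z\in A$, subdividing at $Fz$ if
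necessary to make it a vertex. For every $u\in F$ replace the edge
$[ua,up]$ by a new edge from $uz$ to $up$. The new edges join the same
components of the forest as the old ones did, so the result is again a
tree, and we obtain a new carrier. By \eqref{min},
\[
d(f(z),f(p))\ge d(f(a),f(p))-\eta .
\]
The right side is positive and independent of $z$, so $\rho(p)>0$.
Since the segment $[f(a),f(p)]$ starts in the subtree $f(A)$, it
follows that
\begin{equation}\label{rho}
\rho(z)<\rho(p)\qquad\text{for all } z\in[a,p).
\end{equation}

Now $\rho(q)=\rho(p)>0$. Thus $q$ lies neither in $[a,p]$ nor in $A$,
and the arc $[p,q]$ passes through $a$ and later leaves $A$ along some
removed edge $g(a,p)$. As $gp\notin(p,q)$, the arc enters this edge at
$ga$ and stops no later than $gp$. In other words $ga\in A$ and
$g^{-1}q\in(a,p]$. From $ga\in A$ we get $gA=A$, so that
$\rho(g^{-1}q)=\rho(q)=\rho(p)$. By \eqref{rho} this forces
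$g^{-1}q=p$.
\end{proof}

We shall use Lemma~\ref{tool} together with the following observations.

\begin{lem}\label{between}
Let $[x,y]$ be an arc in $T$.
\begin{enumerate}
\item If an inner point $p\in(x,y)$ is the only point of $[x,y]$ with
image $f(p)$, then $f(p)$ is an interior point of $[f(x),f(y)]$.
\item Let $\alpha\subseteq[x,y]$ be a subarc such that
$Fp\cap[x,y]=\{p\}$ for every interior point $p$ of $\alpha$. Then
$d(f(x),f(y))\ge w(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sets $f([x,p))$ and $f((p,y])$ are connected and avoid $f(p)$.
They lie in different components of $X-\{f(p)\}$, because $f$ embeds
the edge through $p$. So $f(p)$ separates $f(x)$ from $f(y)$.

(2) Let $p$ be an inner point in the interior of $\alpha$. By
Lemma~\ref{tool}, no other point of $[x,y]$ has image $f(p)$, and by
(1) we have $f(p)\in[f(x),f(y)]$. Thus $f$ maps the set of all such
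points $p$ injectively into $[f(x),f(y)]$, preserving length on each
edge.
\end{proof}

\section{Acylindrical actions on real trees}

Let $G$, $X$, $D$, $Y$ and $\varepsilon$ be as in Theorem~\ref{main}. A
finite cyclic group would fix a point of $X$, so $k\ge2$. Let $F$ be
free of rank $k$ and let $\varphi\colon F\to G$ send an ordered basis
to $Y$. Then $F$ acts on $X$ through $\varphi$. Put
$\eta=\varepsilon/(6k)$ and fix a carrier $(T,f)$, with quotient
$\Gamma$, as in Section~\ref{sec:tool}.

Let $B$ be a finite connected graph which is not a tree. Its
\emph{core} is what remains after repeatedly deleting vertices of
valence one together with their edges. One recovers $B$ from the core
by attaching trees, so each vertex of $B$ is joined to the core by a
unique, possibly degenerate, arc which meets the core only at its end.

\begin{defn}[Light subgraph]
Let $\Lambda\subseteq\Gamma$ be a subgraph containing all the vertices.
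Let $v$ be a vertex and $B$ its component in $\Lambda$. The
\emph{height} $h(v)$ is the weight of the arc in $B$ from $v$ to the
core of $B$; if $B$ is a tree we put $h(v)=D$. We call $\Lambda$
\emph{light} if:
\begin{enumerate}
\item every vertex has height at most $D$;
\item every component which is a tree has weight $0$;
\item the core of every other component $B$ has weight at most
$-2D\chi(B)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{light}
There is a light subgraph $\Lambda$ such that every edge $e$ of
$\Gamma$ outside $\Lambda$, with ends $a$ and $b$, satisfies
\[
h(a)+w(e)+h(b)>2D .
\]
\end{lem}

\begin{proof}
The vertex set of $\Gamma$ is light, so there is a maximal light
subgraph $\Lambda$. Suppose that $h(a)+w(e)+h(b)\le 2D$ for an edge $e$
outside $\Lambda$. We obtain a contradiction by checking that
$\Lambda\cup e$ is light. Only its component $B'$ containing $e$ needs
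attention.

\smallskip
{\bf Case 1.} Both $a$ and $b$ lie in tree components of $\Lambda$.
Then $w(e)=0$. Hence $w(B')=0$, and $B'$ is a tree or has
$\chi(B')=0$.

\smallskip
{\bf Case 2.} Exactly one end, say $b$, lies in a tree component. Then
$B'$ has the same core and Euler characteristic as the component of
$a$. The vertices in the component of $b$ acquire height
$h(a)+w(e)\le D$, and the other heights are unchanged.

\smallskip
{\bf Case 3.} Neither end lies in a tree component. The core of $B'$ is
the union of the old core or cores, the edge $e$, and the arcs joining
$a$ and $b$ to these cores. So no height increases, the total weight of
the cores grows by at most $h(a)+w(e)+h(b)\le 2D$, and the total Euler
characteristic drops by one.
\end{proof}

Fix such a subgraph $\Lambda$. Let $\widehat\Gamma=T/\ker\varphi$. This
is a connected regular cover of $\Gamma$ with deck group $G$, and $f$
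factors through it.

\begin{lem}\label{separate}
Every edge of $\widehat\Gamma$ which does not lie over $\Lambda$
separates $\widehat\Gamma$.
\end{lem}

\begin{proof}
Let $e$ be an edge of $\Gamma$ outside $\Lambda$, with ends $a$ and
$b$. Its weight exceeds the sum of the nonnegative numbers $D-h(a)$ and
$D-h(b)$. We can therefore mark an inner point $p$ of $e$ so that the
two parts of $e$ satisfy
\begin{equation}\label{far}
h(a)+w([a,p])>D\qquad\text{and}\qquad h(b)+w([b,p])>D .
\end{equation}
Mark one such point on each edge outside $\Lambda$, and let
$P\subset T$ be the preimage of the marked points. We give each vertex
of $T$ the height of its image in $\Gamma$.

If the lemma fails, some embedded circle $c\subseteq\widehat\Gamma$
contains an edge which does not lie over $\Lambda$. Let $L\subseteq T$
be a line covering $c$, and let $p_i$, $i\in\mathbb Z$, be the points
of $P\cap L$ in their order along $L$. Since $f$ factors through
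$\widehat\Gamma$, there are only finitely many distinct points
$f(p_i)$.

\smallskip
{\bf Claim.} The only point of $[p_{i-1},p_{i+1}]$ with image $f(p_i)$
is $p_i$.

\smallskip
Write $p=p_i$ and suppose that $q$ is another such point. The open arc
$(p,q)$ avoids $P\supseteq Fp$. By Lemma~\ref{tool} we have $q=gp$ and
\[
[p,q]=[p,a]\cup[a,ga]\cup[ga,gp],
\]
where $g\in F$ and $a$ is an end of the edge containing $p$. The line
$L$ runs through $[a,p]$ and $g[a,p]$ in opposite directions, whereas
the embedded circle $c$ does not run through any edge in both
directions. Hence $\varphi(g)\ne1$. Moreover $g$ fixes $f(p)$, since
$gf(p)=f(q)=f(p)$.

The edge path $[a,ga]$ avoids $P$. It therefore lies in one component
$\widetilde B$ of the preimage of $\Lambda$ in $T$, and
$g\widetilde B=\widetilde B$. As $g\ne 1$, the corresponding component
$B$ of $\Lambda$ is not a tree. The preimage $K\subseteq\widetilde B$
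of the core of $B$ is a $g$-invariant subtree of $T$, so $f(K)$ is a
$g$-invariant subtree of $X$. By (F3), $g$ fixes $f(x)$ for some
$x\in K$.

The arc $[x,p]$ consists of an arc in $K$ followed by an arc $\alpha$,
which runs in $\widetilde B$ from $K$ to $a$ and then along $[a,p]$.
The first arc projects into the core of $B$, while $\alpha$ minus its
initial point projects injectively into the complement of that core in
$\Gamma$. So part (2) of Lemma~\ref{between} applies, and with
\eqref{far} it gives
\[
d(f(x),f(p))\ge w(\alpha)=h(a)+w([a,p])>D .
\]
Since $\varphi(g)\ne1$ fixes both $f(x)$ and $f(p)$, this contradicts
acylindricity and proves the Claim.

\smallskip
By the Claim and part (1) of Lemma~\ref{between}, every $f(p_i)$ is an
interior point of $[f(p_{i-1}),f(p_{i+1})]$. In an $\mathbb R$-tree an
interior point of a segment is strictly closer to any given base point
than one of the two endpoints is. Taking $i$ so that
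$d(f(p_0),f(p_i))$ is largest, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In $\widehat\Gamma$, collapse each component of the preimage of
$\Lambda$ to a point. By Lemma~\ref{separate} the resulting graph is a
tree. The group $G$ acts on it without inversions and with trivial edge
stabilizers, so by (F2) it fixes a vertex. This means that some
component $B$ of $\Lambda$ has connected preimage in $\widehat\Gamma$,
that is, $\varphi$ maps $\pi_1(B)\le\pi_1(\Gamma)=F$ onto $G$. As
$G\ne1$, the graph $B$ is not a tree. Let $\Delta$ be its core and let
$r=1-\chi(B)\le k$ be the rank of $\pi_1(\Delta)$. Since $\Lambda$ is
light, \eqref{error} gives
\[
\ell(\Delta)\le 2D(r-1)+6k\eta\le m,
\qquad\text{where } m=2D(k-1)+\varepsilon .
\]

Choose a maximal tree of $\Delta$, extend it to a maximal tree of
$\Gamma$, and lift these trees to $M_0\subseteq M\subseteq T$. The $k$
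remaining edges of $\Gamma$ have lifts $e_1,\dots,e_k$, where $e_i$
runs from $M$ to $g_iM$ and $(g_1,\dots,g_k)$ is a basis of $F$. Number
them so that $e_1,\dots,e_r$ lie over $\Delta$. Then $g_1,\dots,g_r$
generate $\pi_1(\Delta)$, so their images generate $G$. By (F1), the
tuple $Y$ is Nielsen-equivalent to
$(\varphi(g_1),\dots,\varphi(g_k))$. The last $k-r$ entries are words
in the first $r$, so $Y$ is also Nielsen-equivalent to the $k$-tuple
\[
S=(\varphi(g_1),\dots,\varphi(g_r),1,\dots,1).
\]

Put $T_\varepsilon=f(M_0\cup e_1\cup\dots\cup e_r)$. This is a finite
subtree of $X$ of measure at most $\ell(\Delta)\le m$. For $i\le r$ the
edge $e_i$ ends in $g_iM_0$, so $T_\varepsilon$ meets $sT_\varepsilon$
for every $s\in S$. Since $S$ generates $G$, the invariant set
$GT_\varepsilon$ is connected, and by minimality it equals $X$. This
proves (1).

Finally let $x$ be the midpoint of a longest segment in
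$T_\varepsilon$. Every point of $T_\varepsilon$ is within $m/2$ of $x$.
Given $s\in S$, choose $y\in T_\varepsilon$ with $sy\in T_\varepsilon$.
Then
\[
d(x,sx)\le d(x,sy)+d(sy,sx)=d(x,sy)+d(y,x)\le m,
\]
which proves (2).
\end{proof}

\begin{rem}
Acylindricity was used only in the Claim, free indecomposability only
in the appeal to (F2), and minimality only for the equality
$GT_\varepsilon=X$. The infimum of the lengths of carriers need not be
attained, and $X$ need not be complete.
\end{rem}

\end{document}
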